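\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\mr}{\mathrm}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\Ver}{\mathrm{Ver}^2_1}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\OpZ}{\mathcal{O}p_{N,g}^{^\mathrm{Zzz...}}}

\begin{document}

\title[The generalized Verschiebung via a dimension count]{The degree of the generalized Verschiebung \\ in rank two via a dimension count}
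\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kondo and Wakabayashi that expresses the number of dormant $\mathrm{PGL}_2$-opers of level $N$ in terms of the generic degree of the generalized Verschiebung for rank $2$ stable bundles. The proof involves only smooth curves, and it does not use the generic \'{e}taleness of the moduli stack of higher-level dormant opers. Its main step is a count of tangent vectors, which shows that dormant opers on a general curve descend to very stable bundles. We also show that the degree of the Verschiebung is the same for all curves of a given genus. Hence the formulas previously known for a general curve hold for every curve.
\end{abstract}

\maketitle
\footnotetext{2020 {\it Mathematical Subject Classification}: Primary 14H60, Secondary 14G17.}
\footnotetext{Key words: generalized Verschiebung, dormant oper, very stable bundle, $p$-curvature.}
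\tableofcontents

\section{Introduction}

\subsection{The degree of the generalized Verschiebung map}

Consider a connected smooth projective curve $X$ of genus $g>1$ over an algebraically closed field $k$ of characteristic $p>2$, and write $SU_X$ for the moduli space of stable rank $2$ bundles on $X$ with trivial determinant. Pull-back along the relative Frobenius morphism $X\to X^{(1)}$ defines the {\bf generalized Verschiebung map}
\[
\Ver : SU_{X^{(1)}} \dashrightarrow SU_X .
\]
This rational map is dominant and generically finite (cf.~\cite[Theorem A.6]{Oss}), and we are concerned with its generic degree $\deg(\Ver)$.

For a general curve of genus $2$, B. Osserman \cite{Oss} and H. Lange and C. Pauly \cite{LanPa} found the value $(p^3+2p)/3$. In arbitrary genus, an upper bound was given in \cite{HoWa}. Y. Kondo and Y. Wakabayashi \cite{KoWa} then determined the degree for a general curve by relating it to the enumeration of dormant opers. The present paper gives a simpler proof of this relation and removes the assumption that the curve is general.

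\subsection{Relation with dormant $\mr{PGL}_2$-opers of higher level}

For $N\geq 1$, let $\OpZ$ be the moduli stack of genus-$g$ stable curves equipped with a {\bf dormant $\mr{PGL}_2^{(N)}$-oper}, introduced in \cite{Wak2}, and let
\[
\Pi_N : \OpZ \longrightarrow \overline{\mcM}_g
\]
be the forgetful morphism. On a smooth curve, such an oper amounts to a rank $2$ bundle on the $N$-th Frobenius twist, taken up to tensoring with line bundles, whose pull-back has a line subbundle that is nowhere preserved by the canonical connection (cf.~Section \ref{SSoper}). Our main result is the following.

\begin{intthm}[cf.~Corollary \ref{CorConst} and Theorem \ref{ThMain}] \label{ThA}
The integer $\deg(\Ver)$ is the same for all connected smooth projective curves $X$ of genus $g$ over $k$. For every $N\geq 1$, the morphism $\Pi_N$ is finite and flat over a dense open substack of $\overline{\mcM}_g$, and its generic degree satisfies
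\begin{equation} \label{EqMain}
\deg(\Pi_N)=\frac{\deg(\Ver)^{N-1}\cdot p^{g-1}}{2^{2g-1}}\cdot\sum_{\theta=1}^{p-1}\frac{1}{\sin^{2g-2}\big(\frac{\pi\theta}{p}\big)} .
\end{equation}
\end{intthm}

This contains \cite[Theorem A]{KoWa}, which asserts the equality \eqref{EqMain} for general $X$ and the inequality ``$\geq$'' for arbitrary $X$.

We keep two ideas of Kondo and Wakabayashi. The first is that raising the level of an oper means taking a preimage under the Verschiebung. The second is that no preimages are lost over a \emph{very stable} bundle. In \cite[Lemma 4.6]{KoWa}, the very stability of the relevant bundles is proved by degenerating to a totally degenerate curve. That argument needs logarithmic $\mathcal{D}$-modules of higher level, the finiteness of $\Pi_N$ near such a curve, and a vanishing result on the $3$-pointed projective line, all taken from \cite{Wak2}. The preimages are then counted with the help of the deformation theory and the generic \'{e}taleness theorem of \cite{Wak2}.

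None of these results is used in our proof, which has three steps.
\begin{itemize}
\item[(1)] In any family of curves over a smooth base, the Verschiebung is finite and flat over the very stable locus (Proposition \ref{PropFlat}). We may therefore count lengths instead of points, and \'{e}taleness plays no role.
\item[(2)] A dormant oper embeds its curve in a ruled surface, with a local equation $z^{p^N}=h^{(N)}$ that cannot vary to first order. So a first-order deformation of the curve and the oper is determined by the induced deformation of the bundle, which takes place on a \emph{fixed} curve (Lemma \ref{LemRigid}).
\item[(3)] The stable bundles that are not very stable are covered by a smooth family with $3g-4$ parameters on each curve. By (2), the curves on which a dormant oper gives such a bundle have at most $3g-4$ moduli, so they are not general (Proposition \ref{PropVS}).
\end{itemize}
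Apart from definitions and standard facts on bundles and Cartier descent, the only input is the classical case $N=1$ (Theorem \ref{ThOne}). It supplies the trigonometric factor in \eqref{EqMain}, as it does in \cite{KoWa}.

Let us indicate the closest precedents for these steps. Step (1) rests on the fact that the leading term of the $p$-curvature is the $p$-th power of a Higgs field. This is used in valuative form in \cite[Lemma 4.7]{KoWa}. Pauly and T. T. Pham \cite[Section 1.3]{PaPh} homogenize connections, as we do, to prove that the de Rham--Hitchin map of a single very stable bundle is finite; see \cite{JoPa} for an earlier finiteness theorem for opers. Step (2) is an elementary substitute for the comparison of tangent spaces in \cite[Theorem 4.5]{KoWa}, and the viewpoint of ruled surfaces is that of Y. Hoshi \cite{Hos}. The parametrization in step (3) is well known (cf.~\cite{Lau}, \cite[Section 2]{PaPa}). The new point is to combine it with (2) in place of the degeneration.

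\subsection{Edge numberings and an explicit formula}

Let $\mbG$ be a finite connected trivalent graph of genus $g$, and let $\mr{Ed}_{p,N,\mbG}$ be the set of balanced $(p,N)$-edge numberings on $\mbG$ (cf.~Section \ref{SSedge}). Wakabayashi proved that this set has $\deg(\Pi_N)$ elements \cite[Theorem E]{Wak2}. If one combines this enumeration with Theorem \ref{ThA}, as is done in \cite{KoWa}, one obtains the following.

\begin{intthm}[cf.~Section \ref{SSclosed}] \label{ThB}
For every connected smooth projective curve $X$ of genus $g$ over $k$, the following assertions hold:
\begin{itemize}
\item[(i)] We have
\[
\deg(\Ver)=\frac{\sharp(\mr{Ed}_{p,2,\mbG})}{\sharp(\mr{Ed}_{p,1,\mbG})}
=p^{g-1}+\Big(\frac p2\Big)^{g-1}\sum_{j=1}^{p-1}\frac{1}{\sin^{2g-2}\big(\frac{\pi j}{2p}\big)} .
\]
\item[(ii)] This number is the value at $p$ of a polynomial in $\mathbb{Q}[t]$ that depends only on $g$. The polynomial has degree $3g-3$ and leading coefficient $(-1)^g\,2^{3g-4}B_{2g-2}/(2g-2)!$, where the $B_i$ are the Bernoulli numbers.
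\end{itemize}
\end{intthm}

For general $X$, the first equality in (i) and a quasi-polynomial version of (ii) form \cite[Theorem B]{KoWa}. Starting from that equality, S. Zhang \cite{Zha} obtained the closed formula and the polynomiality. Only the extension to all $X$ is new in Theorem \ref{ThB}. For completeness, Section \ref{Scomb} gives a condensed version of Zhang's calculation. Neither that section nor \cite[Theorem E]{Wak2} is needed for Theorem \ref{ThA}.

\subsection{Notation and Conventions}

The field $k$ and the integer $g$ are fixed as above. All schemes are of finite type over $k$, and a tangent vector is a point with values in $k[\epsilon]$, where $\epsilon^2=0$.

A {\bf family of curves} $Y/S$ is a smooth proper morphism whose geometric fibers are connected curves of genus $g$. Connections, as well as the sheaf of $1$-forms $\Omega$, are always relative to the base. We write $Y^{(N)}$ for the base-change of $Y$ along the $N$-th iterate of the absolute Frobenius of $S$, and $F^{(N)}:Y\to Y^{(N)}$ for the relative Frobenius. For a local function $h$ on $Y$, we denote by $h^{(N)}=h\otimes 1$ its pull-back along the projection $Y^{(N)}\to Y$. If $\mcE$ is a bundle on $Y^{(N)}$, then $F^{(N)*}\mcE$ has a {\bf canonical connection}, for which the sections of $\mcE$ are horizontal.

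A {\bf chart} is a nonempty connected affine scheme $S$, \'{e}tale over the moduli stack $\mcM_g$ of smooth curves, together with a line bundle $\varTheta$ on the corresponding family $\mcX/S$ such that $\varTheta^{\otimes 2}\cong\Omega$. A chart is smooth and irreducible of dimension $3g-3$. Since $p\neq 2$, the charts cover $\mcM_g$. Recall also that $\mcM_g$ is irreducible and dense in $\overline{\mcM}_g$ (cf.~\cite{DeMu}).

\section{The Verschiebung over the very stable locus}

In this section, we study the Verschiebung for a family of curves $Y/S$, where $S$ is smooth and irreducible.

\subsection{Relative moduli spaces and Cartier descent}

We use two standard facts.
\begin{itemize}
\item[(a)] To an $S$-scheme $T$, assign the set of isomorphism classes of rank $2$ bundles on $Y_T$ with trivial determinant and stable geometric fibers. The associated \'{e}tale sheaf is represented by a smooth $S$-scheme $SU_Y$, whose geometric fibers are irreducible of dimension $3g-3$ (cf.~\cite{Mar}, \cite[Lemma A]{MeSu}). In particular, $SU_Y$ commutes with base-change and has a universal bundle \'{e}tale locally.
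\item[(b)] For any $S$-scheme $T$, the functor $F^{(1)*}$ is an equivalence from bundles on $Y_T^{(1)}$ to bundles on $Y_T$ with a connection of vanishing $p$-curvature. It commutes with determinants and base-change (cf.~\cite[Theorem 5.1]{Kat}).
\end{itemize}
The bundles with stable pull-back form an open subscheme of $SU_{Y^{(1)}}$. On this subscheme, $F^{(1)*}$ defines an $S$-morphism $V_Y$ to $SU_Y$. For a morphism $T\to SU_Y$, we write $V_Y^{-1}(T)$ for its fiber product with $V_Y$.

\subsection{Bundles that are not very stable}

A {\bf Higgs field} on a bundle $\mcE$ is a linear map $\mcE\to\Omega\otimes\mcE$. A stable bundle on a curve over $k$ is {\bf very stable} if its only nilpotent Higgs field is zero.

\begin{lemma} \label{LemW}
There exist a smooth $S$-scheme $W$ of relative dimension $3g-4$ and an $S$-morphism $w:W\to SU_Y$ whose image contains every $k$-point that is not very stable.
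\end{lemma}

\begin{proof}
Suppose that $\mcE\in SU_Y(k)$ has a nilpotent Higgs field $\phi\neq 0$. The kernel $\mcN$ of $\phi$ is a line subbundle, and $\phi$ induces a nonzero map $\mcN^{-1}\cong\mcE/\mcN\to\Omega\otimes\mcN$. By stability, $\mcE$ is therefore a nonsplit extension of $\mcN^{-1}$ by $\mcN$, where $\mcN^{\otimes2}\otimes\Omega$ is effective and $\deg(\mcN)=-m$ with $1\leq m\leq g-1$.

Fix $m$ and put $e=2g-2-2m$. As $p\neq2$, the morphism
\[
\mr{Pic}^{-m}_{Y/S}\longrightarrow\mr{Pic}^{e}_{Y/S},\qquad \mcN\mapsto\mcN^{\otimes2}\otimes\Omega,
\]
is \'{e}tale. Its pull-back to the scheme of relative effective divisors of degree $e$ is thus smooth of relative dimension $e$ over $S$. Take an \'{e}tale covering $B$ of this pull-back over which the tautological class is given by a line bundle $\mcN$ on $Y_B$. Since $\mcN$ has negative degree, the spaces $H^1(\mcN^{\otimes 2})$ form a vector bundle of rank $2m+g-1$ on $B$. The bundle $W_m$ of lines in it is smooth over $S$, of relative dimension
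\[
e+(2m+g-2)=3g-4 .
\]
Locally on $W_m$, a generator of the tautological line defines an extension of $\mcN^{-1}$ by $\mcN$, whose middle term does not depend on the generator up to isomorphism. Let $W$ be the open subscheme of $\coprod_m W_m$ where this middle term is stable, and let $w$ be the classifying morphism.
\end{proof}

\subsection{Finiteness and flatness}

\begin{prop} \label{PropFlat}
The very stable bundles are the $k$-points of an open subscheme $U_Y\subseteq SU_Y$, which meets every fiber over $S(k)$. The morphism $V_Y^{-1}(U_Y)\to U_Y$ is finite and flat.
\end{prop}

\begin{proof}
We work on an \'{e}tale neighborhood $T=\mr{Spec}(R)$ in $SU_Y$ that carries a universal bundle $\mcE$. Let $\mfg_\mcE$ be the sheaf of its trace-free endomorphisms. By Serre duality, stability, and the assumption $p\neq 2$, the bundles $\Omega\otimes\mfg_\mcE$ and $\Omega^{\otimes p}\otimes\mcE nd(\mcE)$ have no $H^1$ on the fibers. So they have no $H^1$ on $Y_T$, and their modules of global sections are locally free and commute with base-change. Shrinking $T$, we assume that both modules are free.

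The connections on $\mcE$ with trivial determinant form a torsor under $\Omega\otimes\mfg_\mcE$, so there is a global one, say $\nabla_0$. Let $\phi_1,\dots,\phi_n$ be a basis of $H^0(Y_T,\Omega\otimes\mfg_\mcE)$. Then such connections are parametrized by $\mathbb{A}^n_T$, via
\[
\nabla_t=\nabla_0+\phi_t,\qquad \phi_t=t_1\phi_1+\dots+t_n\phi_n .
\]
The $p$-curvature of $\nabla_t$ is a polynomial $\psi(t)$ with coefficients in the free module $H^0(Y_T,\Omega^{\otimes p}\otimes\mcE nd(\mcE))$. Let $C\subseteq\mathbb{A}^n_T$ be its zero scheme.

We have $C=V_Y^{-1}(T)$ by (b). Indeed, over any $T$-scheme, an isomorphism $F^{(1)*}\mcE'\cong\mcE$ is unique up to a unit of the base, so it carries the canonical connection to a well-defined point of $C$. Conversely, a point of $C$ descends $\mcE$ to a bundle $\mcE'$ with trivial determinant, and $\mcE'$ is stable because its pull-back is.

If $x$ is a local coordinate and $\partial=d/dx$, then the value of $\psi(t)$ on $\partial^{\otimes p}$ is
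\[
\big(\nabla_0(\partial)+t_1\phi_1(\partial)+\dots+t_n\phi_n(\partial)\big)^p .
\]
Hence $\psi(t)$ has degree at most $p$, and its homogeneous part of degree $p$ is $\phi_t^p$. Let $\overline{C}\subseteq\mathbb{P}^n_T$ be defined by the homogeneous equation $t_0^p\,\psi(t/t_0)=0$. Then $\overline{C}\cap\mathbb{A}^n_T=C$, while $\overline{C}\setminus C$ is the closed set
\[
t_0=0,\qquad \phi_t^p=0 .
\]
The image of this set in $T$ is closed, and its $k$-points are exactly those at which $\mcE$ is not very stable. This shows that $U_Y$ is open. Over $U_Y$, the scheme $C=\overline{C}$ is both affine and projective, hence finite.

Both $SU_{Y^{(1)}}$ and $SU_Y$ are smooth and irreducible of dimension $\dim(S)+3g-3$. So the finite morphism $V_Y^{-1}(U_Y)\to U_Y$ is flat (cf.~\cite[Theorem 23.1]{Mat}). Finally, $U_Y$ meets every fiber by Lemma \ref{LemW}, since $3g-4<3g-3$.
\end{proof}

\begin{cor} \label{CorConst}
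The integer $d:=\deg(\Ver)$ does not depend on the curve $X$. For every family $Y/S$ as above, $V_Y^{-1}(U_Y)\to U_Y$ has degree $d$.
\end{cor}

\begin{proof}
As $U_Y$ is irreducible, this finite flat morphism has constant degree. As $U_Y$ meets the fiber over each $s\in S(k)$, that degree is the generic degree of the Verschiebung of $Y_s$. It remains to note that the charts cover $\mcM_g$, and that the images of any two of them intersect.
\end{proof}

\section{Dormant $\mr{PGL}_2$-opers and very stable bundles}

This section proves Theorem \ref{ThA}. We fix a chart $S$, with its family $\mcX/S$ and line bundle $\varTheta$, and an integer $N\geq1$.

\subsection{Dormant opers as stable bundles} \label{SSoper}

Let $T$ be an $S$-scheme and $\mcE$ a rank $2$ bundle on $\mcX_T^{(N)}$. A line subbundle $\mcL\subseteq F^{(N)*}\mcE$ is called a {\bf Hodge bundle} for $\mcE$ if the linear map
\begin{equation} \label{EqKS}
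\mcL\longrightarrow\Omega\otimes\big(F^{(N)*}\mcE/\mcL\big)
\end{equation}
induced by the canonical connection is an isomorphism.

Via $F^{(N)*}$, bundles on $\mcX_T^{(N)}$ are equivalent to $\mathcal{D}^{(N-1)}$-bundles on $\mcX_T$ with vanishing $p^N$-curvature (cf.~\cite[Corollary 3.2.4]{LSQ}). In these terms, the definitions of \cite[Chapter 5]{Wak2} and \cite[Section 3.2]{KoWa} read as follows. A {\bf dormant $\mr{GL}_2^{(N)}$-oper} is a pair $(\mcE,\mcL)$ in which $\mcL$ is a Hodge bundle for $\mcE$. A {\bf dormant $\mr{PGL}_2^{(N)}$-oper} is given, \'{e}tale locally on $T$, by such a pair, up to isomorphism and up to the twists $(\mcE\otimes\mcN,\mcL\otimes F^{(N)*}\mcN)$ by line bundles $\mcN$ on $\mcX_T^{(N)}$. The resulting sheaf on $S$-schemes is
\[
\Op_N:=\OpZ\times_{\overline{\mcM}_g}S .
\]
We quote the following result on level $1$.

\begin{thm}[Mochizuki, Wakabayashi] \label{ThOne}
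The sheaf $\Op_1$ is a finite flat $S$-scheme of degree
\[
\deg(\Pi_1)=\frac{p^{g-1}}{2^{2g-1}}\cdot\sum_{\theta=1}^{p-1}\frac{1}{\sin^{2g-2}\big(\frac{\pi\theta}{p}\big)} .
\]
\end{thm}

Finiteness and flatness are proved in \cite[Chapter II, Theorem 2.8]{Moc}, and the formula is \cite[Theorem A]{Wak1} when $p>2g-2$. As noted in \cite{KoWa}, the formula then holds for all odd $p$, because both sides are polynomials in $p$ (cf.~\cite[Theorem 2.1]{LiOs}, \cite[Section 6.2]{Wak1}).

The next lemma is the usual normalization by a theta characteristic (compare \cite[Theorem 5.19]{Wak2} and \cite[Proposition 4.3]{KoWa}).

\begin{lemma} \label{LemDict}
The sheaf $\Op_N$ is identified with the subsheaf of $SU_{\mcX^{(N)}}$ formed by the bundles that have, locally on the base, a Hodge bundle isomorphic to $\varTheta$. Under this identification,
\begin{equation} \label{EqCart}
\Op_{N+1}=V_{\mcX^{(N)}}^{-1}(\Op_N).
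\end{equation}
In particular, every $\Op_N$ is a scheme of finite type over $k$.
\end{lemma}

\begin{proof}
We work \'{e}tale locally on the base. For a pair $(\mcE,\mcL)$, the isomorphism \eqref{EqKS} gives $\mcL^{\otimes2}\cong\Omega\otimes F^{(N)*}\det(\mcE)$. Hence $\deg(\mcE)$ is even, and after a twist we have $\det(\mcE)\cong\mcO$ and $\mcL^{\otimes 2}\cong\Omega$. The twists that preserve this normalization are those by $2$-torsion line bundles. Now $F^{(N)*}$ is bijective on the $2$-torsion of the relative Picard schemes, because its composite with the norm, in either order, is multiplication by the odd integer $p^N$. So exactly one of these twists satisfies $\mcL\cong\varTheta$.

For this twist, $F^{(N)*}\mcE/\mcL\cong\varTheta^{-1}$. Since $\mr{Hom}(\varTheta,\varTheta^{-1})=0$, the subbundle $\mcL$ is determined by $\mcE$. Moreover, $\mcE$ is stable on each geometric fiber. Indeed, the pull-back of a line subbundle of degree $\geq0$ would map to zero in $\varTheta^{-1}$, so it would equal $\mcL$, and \eqref{EqKS} would vanish. This proves the first assertion.

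A bundle on $\mcX^{(N+1)}_T$ and its pull-back to $\mcX^{(N)}_T$ give the same bundle with connection on $\mcX_T$, so they have the same Hodge bundles. This proves \eqref{EqCart}. The last assertion follows from Theorem \ref{ThOne} by induction.
\end{proof}

\subsection{Recovering the curve from the bundle}

Let $\mcX'/S'$ be the base-change of $\mcX/S$ along the $N$-th iterate of the Frobenius of $k$, and let $\Phi:S\to S'$ be the $N$-th relative Frobenius of $S$ over $k$. Then $\mcX^{(N)}=\mcX'\times_{S',\Phi}S$, so that
\begin{equation} \label{EqSub}
\Op_N\subseteq SU_{\mcX^{(N)}}=SU_{\mcX'}\times_{S',\Phi}S .
\end{equation}
Denote by $\rho:\Op_N\to SU_{\mcX'}$ the first projection. We call a tangent vector to an $S'$-scheme {\bf vertical} if its image in $S'$ is zero.

\begin{lemma} \label{LemRigid}
At every $k$-point of $\Op_N$, the differential $d\rho$ is injective, and its image consists of vertical vectors.
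\end{lemma}

\begin{proof}
The second assertion holds because $d\Phi=0$. For the first, put $A=k[\epsilon]$, and let $v\in\Op_N(A)$ satisfy $d\rho(v)=0$. Let $X_A$ be the curve over $A$ underlying $v$, and $X_0$ its closed fiber. The Frobenius of $A$ kills $\epsilon$. Therefore $X_A^{(N)}=X_0^{(N)}\otimes_kA$, and every local function $h$ on $X_A$ satisfies
\begin{equation} \label{EqConst}
h^{(N)}=h_0^{(N)},\qquad\text{where } h_0:=h \bmod\epsilon .
\end{equation}
The assumption $d\rho(v)=0$ means that $v$ is given by a constant bundle $\mcE\otimes_kA$, with $\mcE$ a bundle on $X_0^{(N)}$. Let $P\to X_0^{(N)}$ be the ruled surface of lines in $\mcE$. The Hodge bundle $\mcL$ of $v$ defines a morphism
\[
\sigma:X_A\longrightarrow P\otimes_kA
\]
over $X_A^{(N)}$. Write $\sigma_0:X_0\to P$ for its closed fiber.

Locally on $X_0^{(N)}$, choose a basis $e_1,e_2$ of $\mcE$ such that $\mcL$ is spanned by $e_1+he_2$ for a function $h$ on $X_A$. In the corresponding fiber coordinate $z$ on $P$, the morphism $\sigma$ is given by $z\mapsto h$. The canonical connection sends $e_1+he_2$ to $dh\otimes e_2$. Since \eqref{EqKS} is an isomorphism, $dh$ generates $\Omega$; that is, $h$ is an \'{e}tale map to $\mathbb{A}^1_A$. The relative Frobenius of $X_A$ is then locally the base-change of that of $\mathbb{A}^1_A$, which says that
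\[
\mcO_{X_A^{(N)}}[z]\big/\big(z^{p^N}-h^{(N)}\big)\xrightarrow{\ \sim\ }\mcO_{X_A},\qquad z\mapsto h .
\]
Thus $\sigma$ is a closed immersion, and its image has the local equation $z^{p^N}=h^{(N)}$. By \eqref{EqConst}, this equation does not involve $\epsilon$. So $\sigma$ identifies $X_A$ with $\sigma_0(X_0)\otimes_kA$, and $X_A$ is the trivial deformation of $X_0$.

Since $S$ is \'{e}tale over $\mcM_g$, it follows that the image of $v$ in $S$ is zero. Hence $v$ vanishes in both factors of \eqref{EqSub}, and $v=0$.
\end{proof}

\subsection{The dimension count and the degree of $\Pi_N$}

\begin{prop} \label{PropVS}
Over some dense open subscheme of $S$, the inclusion $\Op_N\subseteq SU_{\mcX^{(N)}}$ factors through the very stable locus $U_{\mcX^{(N)}}$.
\end{prop}

\begin{proof}
Let $w:W\to SU_{\mcX'}$ be given by Lemma \ref{LemW} for the family $\mcX'/S'$, and put
\[
Z:=\Op_N\times_{\rho,\,SU_{\mcX'},\,w}W .
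\]
A tangent vector at a $k$-point of $Z$ is a pair $(v,u)$ with $d\rho(v)=dw(u)$. By Lemma \ref{LemRigid}, the vector $u$ is vertical, and it determines $v$. As $W$ is smooth over $S'$ of relative dimension $3g-4$, every tangent space of $Z$ has dimension at most $3g-4$. Consequently,
\[
\dim(Z)\leq3g-4<\dim(S),
\]
and the image of $Z$ in $S$ is not dense. Over the complement of its closure, every $k$-point of $\Op_N$ is very stable, by the choice of $W$. Since $U_{\mcX^{(N)}}$ is open, the assertion follows.
\end{proof}

\begin{thm}[cf.~Theorem \ref{ThA}] \label{ThMain}
Let $d$ be as in Corollary \ref{CorConst}. Over a dense open substack of $\mcM_g$, the morphism $\Pi_N$ is finite and flat of degree $d^{N-1}\cdot\deg(\Pi_1)$.
\end{thm}

\begin{proof}
By Proposition \ref{PropVS}, we may shrink $S$ so that $\Op_j\subseteq U_{\mcX^{(j)}}$ for $1\leq j<N$. By \eqref{EqCart}, each morphism $\Op_{j+1}\to\Op_j$ in the tower
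\[
\Op_N\longrightarrow\cdots\longrightarrow\Op_2\longrightarrow\Op_1\longrightarrow S
\]
is then a base-change of $V_{\mcX^{(j)}}^{-1}(U_{\mcX^{(j)}})\to U_{\mcX^{(j)}}$. So it is finite and flat of degree $d$, by Proposition \ref{PropFlat} and Corollary \ref{CorConst}. The last arrow is finite and flat of degree $\deg(\Pi_1)$. The assertion therefore holds over the image of $S$ in $\mcM_g$.
\end{proof}

Together with Corollary \ref{CorConst} and Theorem \ref{ThOne}, this completes the proof of Theorem \ref{ThA}.

\begin{rem}
In particular, $\deg(\Ver)=\lim_{N\to\infty}\deg(\Pi_N)^{1/N}$ for every $X$. For general $X$, this is the rank $2$ case of \cite[Conjecture 10.29]{Wak2}, first proved in \cite{KoWa}.
\end{rem}

\section{Evaluating the generic degree} \label{Scomb}

In this last section, we deduce Theorem \ref{ThB}. Lemmas \ref{LemSplit} and \ref{LemVer} are due to Zhang \cite[Theorem 2 and Section 3]{Zha}.

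\subsection{Balanced edge numberings} \label{SSedge}

For an integer $r\geq3$, let $\Delta_r$ be the set of triples of nonnegative integers $(s_1,s_2,s_3)$ with $s_1+s_2+s_3\leq r-2$ and $|s_2-s_3|\leq s_1\leq s_2+s_3$. In terms of $u_i=2s_i+1$, these conditions read
\begin{equation} \label{EqOdd}
u_1+u_2+u_3<2r,\qquad u_i<u_j+u_l\quad\text{for }\{i,j,l\}=\{1,2,3\}.
\end{equation}
They imply $u_i<r$. For an integer $s\geq0$, define $\hat s$ by requiring $2\hat s+1$ to be the distance from $2s+1$ to $2p\mathbb{Z}$. Put
\[
{^\dagger}C_1:=\Delta_p,\qquad {^\dagger}C_2:=\{(s_i)\in\Delta_{p^2}\mid(\hat s_i)\in\Delta_p\}.
\]

Let $\mbG$ be a finite connected trivalent graph of genus $g$; it has $2g-2$ vertices and $3g-3$ edges. A labeling of the edges by nonnegative integers gives a triple at each vertex, a loop being counted twice. For $N=1,2$, the labeling is a {\bf balanced $(p,N)$-edge numbering} if all these triples lie in ${^\dagger}C_N$. By \cite[Theorem E]{Wak2}, the set $\mr{Ed}_{p,N,\mbG}$ of such labelings satisfies
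\begin{equation} \label{EqEd}
\sharp(\mr{Ed}_{p,N,\mbG})=\deg(\Pi_N).
\end{equation}
Let $\nu$ be the number of labelings all of whose triples lie in $\Delta_{2p}$.

\begin{lemma} \label{LemSplit}
We have $\sharp(\mr{Ed}_{p,2,\mbG})=\nu\cdot\sharp(\mr{Ed}_{p,1,\mbG})$.
\end{lemma}

\begin{proof}
Only labels $s$ with $2\hat s+1<p$ occur in ${^\dagger}C_2$. For such an $s$, there is a unique expression $2s+1=2pm+\delta(2\hat s+1)$ with $m\in\mathbb{Z}$ and $\delta=\pm1$. Define $t$ by $2t+1=4m+\delta$. Then $s\mapsto(\hat s,t)$ is a bijection from the set of $s\geq 0$ with $2\hat s+1<p$ onto $\{0,\dots,\frac{p-3}{2}\}\times\mathbb{Z}_{\geq0}$.

Suppose that $(\hat s_1,\hat s_2,\hat s_3)\in\Delta_p$, and let $c_1,c_2,c_3$ be signs. By \eqref{EqOdd}, the sum $\sum c_i\delta_i(2\hat s_i+1)$ has absolute value less than $2p$, and it has the same sign as $\sum c_i\delta_i\in\{\pm1,\pm3\}$. Hence, for each integer $n$, the numbers
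\[
\sum_i c_i(2s_i+1)-2pn\qquad\text{and}\qquad\sum_i c_i(2t_i+1)-4n
\]
have the same sign. Taking $n=0$ and $n=p$, we see that $(s_i)\in\Delta_{p^2}$ if and only if $(t_i)\in\Delta_{2p}$. It remains to apply the bijection $s\mapsto(\hat s,t)$ on each edge.
\end{proof}

\subsection{The closed formula} \label{SSclosed}

\begin{lemma} \label{LemVer}
We have $\nu=p^{g-1}+(p/2)^{g-1}\sum_{j=1}^{p-1}\sin^{2-2g}(\pi j/2p)$.
\end{lemma}

\begin{proof}
The labels that occur lie in $I=\{0,\dots,p-1\}$. For $1\leq j\leq p$, put $\theta_j=\pi j/2p$ and $f_j(a)=\sin((2a+1)\theta_j)$. The $f_j$ form the orthogonal basis of $\mathbb{R}^I$ used in the discrete sine transform. Their squared norms are $n_j=p/2$ for $j<p$ and $n_p=p$. For $a,b\in I$, a telescoping sum gives
\[
\sum_{c=|a-b|}^{a+b}f_j(c)=\frac{f_j(a)f_j(b)}{\sin\theta_j}.
\]
The terms with $c>2p-2-a-b$ cancel in pairs, since $f_j(2p-1-c)=-f_j(c)$. So the characteristic function of $\Delta_{2p}$ on $I^3$ is
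\[
(a,b,c)\longmapsto\sum_{j=1}^p\frac{f_j(a)f_j(b)f_j(c)}{n_j\sin\theta_j}.
\]
Multiply these expressions over the vertices and sum over all labelings by $I$. By orthogonality and the connectedness of $\mbG$, only the terms with the same $j$ at every vertex survive. Thus $\nu=\sum_j n_j^{3g-3}(n_j\sin\theta_j)^{2-2g}$, which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Assertion (i) follows from Theorem \ref{ThMain} for $N=2$, the equality \eqref{EqEd}, and Lemmas \ref{LemSplit} and \ref{LemVer}. For (ii), put $\Sigma(r):=\sum_{j=1}^{r-1}\sin^{2-2g}(\pi j/r)$. Then (i) becomes
\begin{equation} \label{EqFinal}
\deg(\Ver)=2^{-g}\,p^{g-1}\big(\Sigma(2p)+2^g-1\big).
\end{equation}
The function $r\cot(rz)\sin^{2-2g}(z)$ has period $\pi$ and tends to zero as $|\mr{Im}(z)|\to\infty$. So its residues modulo $\pi\mathbb{Z}$ add up to zero, which gives
\[
\Sigma(r)=-\mr{Res}_{z=0}\,\frac{r\cot(rz)}{\sin^{2g-2}(z)}
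=-\sum_{i=0}^{g-1}\frac{(-4)^iB_{2i}}{(2i)!}\cdot\mr{Res}_{z=0}\Big(\frac{z^{2i-1}}{\sin^{2g-2}(z)}\Big)\cdot r^{2i}.
\]
This is a polynomial in $r$ with rational coefficients, whose leading term is $(-1)^g\,2^{2g-2}B_{2g-2}\,r^{2g-2}/(2g-2)!$. Substituting it into \eqref{EqFinal} proves (ii).
\end{proof}

For example, $\Sigma(r)=(r^2-1)/3$ when $g=2$, and $\Sigma(r)=(r^4+10r^2-11)/45$ when $g=3$. We recover the values $(p^3+2p)/3$ and $p^2(2p^4+5p^2+38)/45$ of \cite{Oss}, \cite{LanPa}, and \cite{KoWa}, now for every curve of the given genus.

\end{document}
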